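\documentclass[10pt,twoside,twocolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FS}{{\mathfrak S_n}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathsf P}}
\newcommand{\one}{{\mathbf 1}}
\begin{document}

\title{Permutation Codes for Unstable Deletions beyond the
Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of permutations of $n$ elements corrects $t$ unstable deletions if
no two of its members contain a common pattern of length $n-t$. For fixed
$t\ge2$, the best known existence bound for such codes is of
Gilbert--Varshamov type and gives redundancy $3t\ln n$ up to lower-order
terms. We show that the coefficient $3$ is not optimal: for every fixed
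$t$ there are codes of redundancy $\frac{83}{28}t\ln n+O(\ln\ln n)$.
The codes are obtained by embedding permutations into a grid, taking
cosets of Reed--Solomon codes on small families of embedded permutations,
and superposing many such families.
\end{abstract}

{\bfseries\itshape Index terms}---{\small\bf Gilbert--Varshamov bound,
permutation patterns, rank modulation, Reed--Solomon codes, unstable
deletions.}

\section{Introduction}
An entry can be deleted from a permutation in two ways. In a stable
deletion the other entries keep their values. The corresponding codes are
codes in the Ulam metric, and they have been studied at length; see, e.g.,
Levenshtein \cite{lev92}, Farnoud et al.\ \cite{fsm13}, and Wang et al.\
\cite{wncv}.

This paper deals with the second kind of deletions, called {\em unstable}
or permutation-invariant. Let $\FS$ be the set of permutations of
$[n]=\{1,\dots,n\}$. If we erase some entries of a permutation and replace
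the remaining ones by their ranks, we obtain a {\em pattern} of it. For
instance, erasing the entry $2$ in $(2,5,1,4,3)$ gives the pattern
$(4,1,3,2)$. A code $\mathcal C\subset\FS$ corrects $t$ unstable deletions
if no two distinct codewords have a common pattern of length $n-t$. Its
redundancy is $\ln(n!/|\mathcal C|)$. Denote by $M(n,t)$ the largest size
of such a code.

The model was introduced by Gabrys et al.\ \cite{gab16} for flash memories
with rank modulation \cite{jia09}. Such a memory stores data in the
relative order of the charges of its cells. When some cells are lost, the
reader learns the relative order of the others, but neither the positions
nor the ranks of the lost ones.

Our concern is the growth of $M(n,t)$ for fixed $t$. For $t=1$, codes of
size at least $n!/n^2$ were constructed in \cite{gab16}, and bursts of
deletions were treated by Chee et al.\ \cite{chee20}. For general $t$, a
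permutation has at most $n^t$ patterns of length $n-t$, and each of them
extends in at most $n^{2t}$ ways, so the greedy argument gives
$M(n,t)=\Omega(n!/n^{3t})$. To our knowledge the best bounds are those of
Wu et al.\ \cite[Theorem~1]{wu26},
\begin{equation}\label{eq:known}
 \Omega\Big(\frac{n!\ln n}{n^{3t}}\Big)\le M(n,t)\le
 O\Big(\frac{n!}{n^{t}}\Big).
\end{equation}
The same paper constructs systematic codes of redundancy
$(7t-1)\ln n+O(1)$. The related problem for words over a fixed alphabet
has recently seen progress: En Gad \cite{eng26} lowered the greedy
coefficient of the redundancy of $t$-deletion codes from $2t$ to $2t-1$.

\vspace*{1mm}{\em Our results.} We answer in the negative the question
whether the Gilbert--Varshamov exponent $3t$ in (\ref{eq:known}) is
optimal for multiple deletions. We prove that
$$
 M(n,t)\ge \frac{n!}{n^{3t-t/28}(\ln n)^{O(1)}},
$$
so the exponent can be lowered by an amount proportional to $t$. The result
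is an existence bound, and it does not determine the true exponent.

The proof places the points of a permutation on a fixed grid with about
$n^{1-\delta}$ defects, which are empty grid lines and points lying between
the lines. A random template accepts an exponentially small family of such
placements. Within this family deletions cause no loss of synchronization,
and a coset of a Reed--Solomon code of redundancy about $\frac52t\ln n$
removes almost all conflicts. Our code is a union of many such local codes.
It beats the greedy bound because the neighborhoods of the words of a local
code overlap heavily. Roughly speaking, a typical neighbor has a few extra
defects and can be repaired in $n^{(3-4\delta)t}$ ways, which is more than
the number of cosets.

Several ingredients have precedents. Mapping permutations to integer
vectors and passing to a coset of an algebraic code is the method used by
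Barg and Mazumdar \cite{bm10} for the Kendall metric; for constant weight
codes the coset argument appears in Graham and Sloane \cite{gs80}. The
random bits by which we align two permutations play a role similar to the
synchronization strings of Haeupler and Shahrasbi \cite{hs21}. Discarding a
random object whenever another one comes too close goes back to Mat\'ern
\cite{mat60}.

The embeddings are described in Section~II. In Section~III we construct the
local codes, and in Section~IV we combine them and prove the bound.

\section{Embeddings of permutations into a grid}
Throughout, $t\ge1$ is fixed and $n$ is large. The constants implied by
$O$ and $\Theta$ depend only on $t$, and $f\lesssim g$ means that
$f\le g\,(\ln n)^{O(1)}$. We put
\begin{gather*}
 \delta=1/14,\quad w=\lceil n^{1-\delta}\rceil,\quad p=n^{-\delta},\\
 \ell=\lceil\ln^2n\rceil,\quad L=\lceil\ln^3n\rceil,\quad R=2t+4.
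\end{gather*}
We identify $\pi\in\FS$ with the set of points $(i,\pi(i))$. The coordinate
of a point $u$ on axis $j\in\{1,2\}$ is written $u_j$. Distances between
points are measured in the maximum norm.

An {\em edit} from $\pi$ to $\sigma$ is a pair of $t$-subsets
$A\subset\pi$, $B\subset\sigma$ for which there is a bijection
$\varphi:\pi\setminus A\to\sigma\setminus B$ that preserves the order on
both axes. We allow $\sigma=\pi$. An edit exists exactly when $\pi$ and
$\sigma$ have a common pattern of length $n-t$, and $(B,A)$ is then the
{\em reverse} edit from $\sigma$ to $\pi$. Given $\pi$, the subsets $A,B$
of $[n]^2$ determine $\sigma$. Clearly
\begin{equation}\label{eq:move}
 |\varphi(u)_j-u_j|\le t .
\end{equation}
The points of $\pi\setminus A$ and $\sigma\setminus B$ are called
{\em common}. We treat $A\cup B$ as a disjoint union and call the $j$th
coordinates of its $2t$ points the {\em marks} on axis $j$.

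All our codewords will be of the following kind.
\begin{definition}
A permutation is {\em good} if it has three properties.

(G1) Any two of its points are at distance greater than $2R+t$.

(G2) Let $u^1,\dots,u^\ell$ and $v^1,\dots,v^\ell$ be two different lists
of its points, each having consecutive increasing coordinates on the same
axis. Then for some $k$, the coordinate on the other axis is at most $n/3$
for one of $u^k,v^k$ and at least $2n/3$ for the other.

(G3) At most $L^3$ pairs of its points are at distance $3L$ or less.
\end{definition}

\begin{lemma}\label{lem:good}
There are $\Theta(n!)$ good permutations.
\end{lemma}
\begin{IEEEproof}
Blackburn, Homberger, and Winkler \cite[Theorem~1]{bhw19} proved that, for
fixed $d$, the proportion of permutations in which any two points are at
$\ell_1$ distance at least $d+2$ tends to $e^{-d^2-d}$. Taking $d=4R+2t$,
we see that (G1) holds with probability bounded away from zero. It remains
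to show that (G2) and (G3) hold with probability $1-o(1)$.

Fix an axis and starting coordinates $r\ne r'$. Among the $\ell$ pairs
$\{r+k,r'+k\}$, $0\le k<\ell$, there are at least $\ell/2$ disjoint ones.
Reveal the points on these pairs one pair at a time. Each pair meets the
requirement of (G2) with conditional probability $2/9-o(1)>1/5$. Hence (G2)
fails with probability at most $2n^2(4/5)^{\ell/2}=o(1)$. The expected
number of pairs in (G3) is $O(L^2)$, and Markov's inequality applies.
\end{IEEEproof}

Consider triples $\lambda=(F,G_1,G_2)$, where $F\subset\pi$ and
$G_1,G_2\subset\{\frac12,\frac32,\dots,n+\frac12\}$. The points of $F$ are
called {\em loose}, and the other points of $\pi$ {\em regular}. The
elements of $G_j$ are the {\em holes} on axis $j$. Loose points and holes
together are the {\em defects}. A loose point has a position on both axes,
and a hole only on its own. The triple is {\em spaced} if, on each axis,
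the positions of any two defects differ by more than $L$.

Let $N_\pi(f,g_1,g_2)$ be the number of spaced triples with $|F|=f$ and
$|G_j|=g_j$. A spaced triple with $f=g_1=g_2=w$ is called a {\em layout} of
$\pi$, and we write $N_\pi=N_\pi(w,w,w)$.

\begin{lemma}\label{lem:count}
(a) We have $N_\pi\ge1$, and for integers $a_0,a_1,a_2=O(1)$,
$$
 N_\pi(w+a_0,w+a_1,w+a_2)=\Theta\big(N_\pi\,n^{\delta(a_0+a_1+a_2)}\big).
$$

(b) A uniformly random layout of $\pi$ contains $k=O(1)$ prescribed
distinct defects with probability $O(n^{-\delta k})$.

(c) If there is an edit from $\pi$ to $\sigma$, then $N_\sigma\ge N_\pi/2$.
\end{lemma}
\begin{IEEEproof}
Take a spaced triple with $O(w)$ defects. A defect of a prescribed kind can
be added to it, keeping it spaced, in at least $n-O(wL)\ge n/2$ and at most
$n+1$ ways. A spaced triple with $k$ defects of that kind is obtained in
this manner exactly $k$ times. This proves (a). Removing the prescribed
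defects is an injection into the spaced triples with $k$ fewer defects, so
(b) follows from (a).

By (b), at least half of the layouts of $\pi$ have no defect within $3L$ of
a mark on the same axis. Carry such a layout over to $\sigma$, keeping each
defect in its place among the common points. Positions change by at most
$t$. Two defects within $2L$ of each other on an axis are displaced by the
same amount, since no point of $A\cup B$ lies between them. We obtain a
layout of $\sigma$, and this map is injective.
\end{IEEEproof}

A layout $\lambda$ defines an embedding $\xi:\pi\to\ZZ^2$. On axis $j$ list
the regular points and the holes in increasing order. There are $n$ of
them, and we assign to them the even numbers $2,4,\dots,2n$, called
{\em slots}. A loose point receives the odd number that follows the last
slot preceding it, or the number $1$ if there is no such slot. The number
assigned to $u$ is $\xi_j(u)$. The set $X=\xi(\pi)$ determines both $\pi$
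and $\lambda$. Since the layout is spaced, $\xi_j(u)$ is strictly
increasing in $u_j$, and
\begin{gather}
 |\xi_j(u)-\xi_j(v)|\ge|u_j-v_j|,\label{eq:e1}\\
 |\xi_j(u)-2u_j|\le 2w+1.\label{eq:e2}
\end{gather}
An interval of length $L$ contains at most one defect. Therefore, if
$|u_j-v_j|\le L$, then
\begin{equation}\label{eq:e3}
 |\xi_j(u)-\xi_j(v)-2(u_j-v_j)|\le2 .
\end{equation}

\section{Local codes}
In this section we select a small random family of embedded permutations in
which conflicts are rare. Put
$$
 \kappa=\frac{5-\delta}2=\frac{69}{28},\qquad
 D=2t+\Big\lfloor\frac{(1-\delta)t}2\Big\rfloor\le\kappa t,
$$
and choose a prime $Q$ between $n^{\kappa t/D}\ln n$ and twice this number.
Then $Q>2n+1$ and $Q^D\lesssim n^{\kappa t}$.

A {\em template} $T$ consists of the following independent random data:
\begin{itemize}
\item uniform bits $b_1(i),b_2(i)$ for every slot $i$;
\item a set $H\subset(2\ZZ)^2$ that contains each point independently with
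probability $p$;
\item a uniform number $\tau\in[0,1]$;
\item uniform multipliers $\gamma_1,\dots,\gamma_{2n+1}\in\FF_Q^\ast$ and a
uniform vector $(y_0,\dots,y_{D-1})\in\FF_Q^D$.
\end{itemize}
The {\em box} $U(z)$ is the set of integer points within distance $R$ of
$z$. A point $z$ whose coordinates are slots {\em fits} $T$ if
\begin{gather*}
 H\cap U(z)=\{z\},\\
 b_1(z_1)=\one[z_2>n],\qquad b_2(z_2)=\one[z_1>n].
\end{gather*}
A point $z$ with odd coordinates fits $T$ if $H\cap U(z)=\emptyset$. The
probabilities of these two events do not depend on $z$. We denote them by
$\alpha=\Theta(p)$ and $\beta=\Theta(1)$, respectively. Points with
disjoint boxes and distinct coordinates on each axis fit independently.

\begin{definition}
Let $\pi$ be good, and let $\lambda$ be a layout of $\pi$ with embedded set
$X$. The pair $(\pi,\lambda)$ is a {\em member} of $T$ if every point of
$X$ fits $T$, $\tau\le1/N_\pi$, and
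\begin{equation}\label{eq:syn}
 \sum_{z\in X}\gamma_{z_1}z_2\,z_1^k\equiv y_k \pmod Q,\quad 0\le k<D.
\end{equation}
\end{definition}

By (G1) and (\ref{eq:e1}), the boxes of the points of $X$ are disjoint.
Hence $(\pi,\lambda)$ is a member with probability $\mu/N_\pi$, where
$$
 \mu=\theta Q^{-D},\qquad \theta=\alpha^{n-w}\beta^w .
$$
In particular, every good $\pi$ occurs in $\mu$ members of $T$ on average.
Let $\PP_\pi$ be the distribution in which $\lambda$ is a uniform layout of
$\pi$ and $T$ is conditioned on having $(\pi,\lambda)$ as a member. The
expected number of members $(\pi,\lambda)$ of $T$ that have a given
property is $\mu$ times the $\PP_\pi$-probability of this property.

The next lemma shows that an edit between two members moves very few of the
embedded points.

\begin{lemma}\label{lem:rigid}
Let $(\pi,\lambda)$ and $(\sigma,\lambda')$ be members of the same
template, with embeddings $\xi$ and $\xi'$. Let $(A,B)$ be an edit from
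$\pi$ to $\sigma$, and let $u\in\pi\setminus A$.

(a) Either $u$ and $\varphi(u)$ are both regular and
$\xi'(\varphi(u))=\xi(u)$, or they are both loose and
$\xi'(\varphi(u))\in U(\xi(u))$.

(b) If $\xi'_j(\varphi(u))\ne\xi_j(u)$, then the slot next to $\xi_j(u)$ in
the direction of $\xi'_j(\varphi(u))$ is occupied by a point of $A$ under
$\xi$ and by a point of $B$ under $\xi'$.
\end{lemma}
\begin{IEEEproof}
Fix an axis $j$. Take an interval of $(2t+3)(2\ell+2t)$ integers in $[n]$
that contains $u_j$, and cut it into $2t+3$ equal blocks. The interval
contains at most $2t$ marks, at most one defect of $\lambda$, and at most
one defect of $\lambda'$. So some block contains none of these. Let $W$ be
the set of points of $\pi$ whose $j$th coordinates are the middle $2\ell$
numbers of this block. By (\ref{eq:move}), both $W$ and $\varphi(W)$
consist of regular points in consecutive slots. Thus
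$\xi'_j(\varphi(v))-\xi_j(v)$ takes the same value $d$ for all $v\in W$.

Suppose that $d\ne0$, and consider the $2\ell$ slots that $\xi'$ assigns to
$\varphi(W)$. At most one defect of $\lambda$ lies in the range of these
slots. Hence either the first $\ell$ or the last $\ell$ of them are
occupied under $\xi$ by points $v^1,\dots,v^\ell$ of $\pi$ with consecutive
$j$th coordinates. Let $u^1,\dots,u^\ell$ be the corresponding half of $W$,
so that $\xi_j(v^k)=\xi'_j(\varphi(u^k))$. The two lists are different
because $d\ne0$, and we can take $k$ as in (G2). By (\ref{eq:move}) and
(\ref{eq:e2}), the points $\xi(v^k)$ and $\xi'(\varphi(u^k))$ lie on
opposite sides of $n$ on the other axis. They have the same slot on axis
$j$ and both fit the template, so the bit $b_j$ of this slot equals both
$0$ and $1$. Therefore $d=0$.

Take any $v\in W$. The differences $u_j-v_j$ and
$\varphi(u)_j-\varphi(v)_j$ are at most $L$ in absolute value and differ by
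at most $t$. Applying (\ref{eq:e3}) to both embeddings, we obtain
$$
 |\xi'_j(\varphi(u))-\xi_j(u)|\le 2t+4=R .
$$
This holds on both axes, so each of the points $\xi(u)$ and
$\xi'(\varphi(u))$ lies in the box of the other. If one of them has even
coordinates, it belongs to $H$. Since the other one fits, the two must
coincide. This proves (a).

In the situation of (b) both points are loose. The slot $i$ in question
lies strictly between $\xi_j(u)$ and $\xi'_j(\varphi(u))$, and so it is
within $R$ of a loose point in both embeddings. As the layouts are spaced,
it is a hole in neither. If a common point occupied it in one embedding,
then by (a) the same point would occupy it in the other. That point would
lie on different sides of $u$ and $\varphi(u)$, although $\varphi$
preserves the order.
\end{IEEEproof}

\begin{proposition}\label{prop:inner}
Let $\pi$ be good. With $\PP_\pi$-probability $1-o(1)$, uniformly in $\pi$,
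the template has no member $(\sigma,\lambda')\ne(\pi,\lambda)$ such that
there is an edit from $\pi$ to $\sigma$.
\end{proposition}
\begin{IEEEproof}
Fix $\lambda$, and with it the embedded set $X$. Call an embedded set
$X'\ne X$ a {\em candidate} if it is related to $X$ by an edit $(A,B)$ that
satisfies the conclusions of Lemma~\ref{lem:rigid}. The collection of
candidates depends only on $X$. It suffices to show that with probability
$1-o(1)$ no candidate satisfies (\ref{eq:syn}).

Call a pair $(u,j)$ as in part (b) of the lemma a {\em shift}, and the slot
described there its {\em witness}. Since the loose points are spaced,
different shifts on the same axis have different witnesses. Let $s_j$ be
the number of shifts on axis $j$, and let $s=s_1+s_2\le2t$.

Associate with $X$ the vector $x\in\FF_Q^{2n+1}$ that has $x_{z_1}=z_2$ for
$z\in X$ and zeros elsewhere. Define $x'\ne x$ from $X'$ in the same way.
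The embedded points of $A$ and $B$ have at most $2t-s_1$ different first
coordinates, because each witness on axis $1$ is used by both sets. The
shifted points account for at most $2s_1+s_2$ further positions in which
$x$ and $x'$ differ. Hence their Hamming distance is at most $2t+s$.

Next we count the candidates with $s$ shifts. Both layouts have $w$ loose
points, so $A$ and $B$ contain the same number $m$ of regular points.
Suppose that $e$ points of $A$ occupy witnesses. Then $m\ge e\ge s/2$. Each
of these $e$ points is adjacent to a loose point on some axis, so there are
$O(w^en^{m-e}w^{t-m})$ choices for $A$. Given $A$, there are $O(1)$ choices
for the shifts and for the new coordinates of the shifted points. A loose
point of $B$ can be placed in $O(n^2)$ ways. Each of the $2m$ coordinates of
the regular points of $B$ is a hole of $\lambda$ or a slot vacated by $A$,
which leaves $O(w)$ choices, and $s$ of these coordinates are witnesses,
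which are already known. These data determine $X'$. Thus, for given $m$ and
$e$, the number of candidates is of order at most
\begin{multline*}
 w^{e+t-m}n^{m-e}\cdot n^{2(t-m)}w^{2m-s}\\
 =O\big(n^{(3-\delta)t-s-\delta(e+m-s)}\big)
 =O\big(n^{(3-\delta)t-s}\big).
\end{multline*}

If both $X$ and $X'$ satisfy (\ref{eq:syn}), then
$$
 \sum_i\gamma_i(x_i-x'_i)\,i^k=0,\qquad 0\le k<D .
$$
Any $D$ columns of the Vandermonde matrix $(i^k)$ are linearly independent,
so this requires $2t+s>D$, that is, $s>(1-\delta)t/2$. The number of
candidates with so many shifts is $O(n^{\kappa t})$. The multipliers remain
uniform after conditioning on the membership of $(\pi,\lambda)$, because
the vector $(y_k)$ is uniform. Fix all of them except for $D$ multipliers
in the support of $x-x'$. The equations determine these $D$ multipliers,
and so they hold with probability at most $(Q-1)^{-D}$. Finally,
$n^{\kappa t}(Q-1)^{-D}=o(1)$ by the choice of $Q$.
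\end{IEEEproof}

\section{A lower bound on the size of codes}
The following theorem is our main result. Its proof, given in
Section~\ref{sec:proof}, rests on the estimates of
Sections~\ref{sec:shallow} and \ref{sec:deep}.

\begin{theorem}\label{thm:main}
For every $t\ge1$ there is a constant $C$ such that for all sufficiently
large $n$,
$$
 M(n,t)\ge\frac{n!}{n^{83t/28}(\ln n)^C}.
$$
\end{theorem}

{\em Remark.} For $t=1$ the codes of \cite{gab16} are larger. For every
$t\ge2$ the theorem improves the lower bound in (\ref{eq:known}) by a
factor of $n^{t/28-o(1)}$.

\subsection{The depth of an edit}
We need to control conflicts between members of different templates. Let
$(\sigma,\lambda)$ be a member of $T$ with embedding $\xi$, and let $(A,B)$
be an edit from $\sigma$ to a good permutation $\pi$. The edit creates new
defects, which we call {\em items}:
\begin{itemize}
\item every regular point $u\in A$ gives two {\em hole items}, one on each
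axis $j$, with mark $u_j$;
\item every point $v\in B$ gives a {\em point item}, with marks $v_1$ and
$v_2$.
\end{itemize}
Loose points of $A$ give no items. The defects of $\lambda$ other than the
loose points of $A$ are called {\em old}. Order the items by some fixed
rule that puts the hole items first. An item is {\em crowded} if one of its
marks is within $2L$, on the same axis, of an old defect or of a mark of an
earlier item.

An uncrowded point item $v$ has a natural place $z(v)$ in the grid. Namely,
$z(v)_j=\xi_j(u)+1$, where $u$ is the last regular point of
$\sigma\setminus A$ whose image precedes $v$ on axis $j$, and $z(v)_j=1$ if
there is no such point. We say that $v$ is {\em blocked} if $z(v)$ does not
fit $T$, that is, if its box meets $H$. The {\em depth} of the edit is the
number of crowded items plus the number of blocked items.

Give the common points of $\pi$ the coordinates inherited from $\xi$, and
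give each uncrowded point item $v$ the coordinates $z(v)$. No old defect,
hole item, or other uncrowded point item is near such a $v$, so these
coordinates increase strictly along each axis of $\pi$. At most $t$ points
of $\pi$ are left without coordinates. By (G1) we conclude that
\begin{equation}\label{eq:boxes}
 \text{the boxes of all these points are disjoint.}
\end{equation}

\subsection{Edits of small depth}\label{sec:shallow}
The next lemma expresses the overlap of neighborhoods. It shows that few
permutations can be reached from the members of a template by edits of
small depth.

\begin{lemma}\label{lem:shallow}
Let $\pi$ be good and let $0\le h\le3t$. The probability that $T$ has a
member $(\sigma,\lambda)$ with an edit from $\sigma$ to $\pi$ of depth at
most $h$ is
$$
 \lesssim\theta\,n^{4\delta t+(1-2\delta)h}.
$$
\end{lemma}
\begin{IEEEproof}
Suppose that there are such a member and such an edit $(A,B)$. Let $m\le t$
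be the number of regular points in $A$, let $c$ be the number of crowded
items, and let $e$ be the number of blocked items, so that $c+e\le h$. It
suffices to prove the bound for fixed $m,c,e$.

We first transfer the defects to $\pi$. On each axis arrange the points of
$\sigma$, the holes of $\lambda$, and the points of $B$ in one linear order
that agrees with the order of $\sigma$ and its holes, and with the order of
$\pi$. Erase the loose points of $A$, turn the regular points of $A$ into
holes, and declare the points of $B$ loose. This gives a collection
$\Delta$ of defects of $\pi$, in which several holes may share a position.
It consists of the old defects and the items, and it has $w+m$ defects of
each of the three kinds. The positions in $\Delta$ differ from the original
positions and marks by at most $t+1$. The {\em certificate} is $\Delta$
together with its subsets of crowded and of blocked items. Note that it
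does not record which of the remaining defects are old.

{\em Probability of a certificate.} By numbering the regular points and the
holes of $\Delta$ on each axis, we recover from the certificate the grid
coordinates of all points of $\pi$ other than the crowded ones. The
$n-w-m$ regular points must fit $T$. So must the $w+O(1)$ loose points that
are neither crowded nor blocked. The boxes of the $e$ blocked points must
meet $H$. Also $\tau\le1/N_\sigma\le2/N_\pi$ by Lemma~\ref{lem:count}(c).
By (\ref{eq:boxes}) these events are independent, and they all occur with
probability
\begin{equation}\label{eq:pc}
 O\big(\theta\,p^{e-m}/N_\pi\big).
\end{equation}

{\em Number of certificates.} For each crowded item select an axis on which
it is crowded. Its {\em satellites} are the old defects and uncrowded items
of $\Delta$ that lie within $3L$ of it on this axis. Let $k=O(1)$ be the
total number of distinct satellites. Remove the crowded items and their
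satellites from $\Delta$.

We claim that the remaining triple is spaced. An uncrowded item is at
distance at least $2L-2t-2>L$ from every old defect and every other
uncrowded item. Suppose that two old defects are within $L$ of each other
on an axis of $\pi$. Then in $\sigma$ they were within $L+t$ of each other,
with a point of $A$ between them. That point is not loose, because
$\lambda$ is spaced. So it gives a crowded hole item on this axis, and both
defects were removed as its satellites. This proves the claim. By
Lemma~\ref{lem:count}(a), the number of choices for the remaining triple is
$O(N_\pi n^{\delta(3m-c-k)})$.

Now restore the crowded items in their order, each together with its
satellites. Recall that a point of $\pi$ is determined by either of its
coordinates. If the current item has a satellite that has not yet been
restored, there are $O(n)$ choices for that satellite. Otherwise the item
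lies within $3L$ of one of the $O(1)$ defects restored before it, namely a
satellite or an earlier crowded item. In both cases there are then $O(L)$
choices for the item and for each of its other satellites. The first case
occurs at most $\min(c,k)$ times, and
$\min(c,k)-\delta k\le(1-\delta)c$. Finally, there are $O(w^e)$ choices for
the blocked items among the loose points. The number of certificates is
therefore
$$
 \lesssim N_\pi\,n^{3\delta m+(1-2\delta)c+(1-\delta)e}.
$$
Multiplying by (\ref{eq:pc}), we obtain
$\theta\,n^{4\delta m+(1-2\delta)(c+e)}$, as required.
\end{IEEEproof}

\subsection{Edits of large depth}\label{sec:deep}
For an edit $E$ from a good permutation $\pi$ to a good permutation
$\sigma$, let $P_h(E)$ be the $\PP_\pi$-probability that its depth exceeds
$h$. Let $E^{-1}$ be the reverse edit, so that $P_h(E^{-1})$ refers to the
distribution $\PP_\sigma$.

\begin{lemma}\label{lem:deep}
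For every good $\pi$ and every integer $0\le h\le 3t$,
$$
 \sum_E P_h(E)P_h(E^{-1})\lesssim n^{3t-2\delta(h+1)},
$$
where the sum is over all edits from $\pi$ to good permutations.
\end{lemma}
\begin{IEEEproof}
Given $E=(A,B)$, define a graph with loops on $A\cup B$. Join $u$ and $v$ if

(i) $u\ne v$ and $|u_j-v_j|\le4L$ for some $j$, or

(ii) some common point is within $2L$ of $u$ on one axis and within $2L$ of
$v$ on the other; here $u=v$ is allowed.

\noindent
A point is {\em tangled} if it is incident to an edge or a loop. The edits
$E$ and $E^{-1}$ have the same tangled points.

We first show that the number of edits from $\pi$ with $k$ tangled points
is $\lesssim n^{3t-k/2}$. Without any restrictions, there are $n$ choices
for a point of $A$ and $n^2$ choices for a point of $B$. By
(\ref{eq:move}), the common point in (ii) may be taken in $\pi\setminus A$
if $2L$ is replaced by $3L$. Fix the graph and a rooted spanning tree in
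each of its components. Once the parent of a point is known, one coordinate
of the point is confined to $O(L^2)$ values, which saves a factor of $n$ up
to logarithms. An isolated point with a loop lies within distance $3L$ of a
point of $\pi\setminus A$. There are $\lesssim n$ choices for it if it
belongs to $B$, and $\lesssim1$ choices by (G3) if it belongs to $A$. Thus
a factor of $n$ is saved for at least half of the tangled points.

Next we show that an edit with $k$ tangled points satisfies
\begin{equation}\label{eq:ph}
 P_h(E)\lesssim n^{-\delta(h+1-2k)}.
\end{equation}
We may assume that $h+1>2k$. The tangled points give at most $2k$ items. If
the depth exceeds $h$, then among the items of the untangled points there
are $c$ crowded and $e$ blocked ones with $c+e=h+1-2k$. There are $O(1)$
ways to prescribe these items.

By (i), an item of an untangled point can be crowded only by an old defect.
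By (i) and (ii), no old defect can crowd two such items. So the layout
contains $c$ distinct defects, each within $2L$ of a prescribed mark. By
Lemma~\ref{lem:count}(b), this has probability $\lesssim n^{-\delta c}$.

Now fix a layout for which the other $e$ prescribed items are uncrowded.
Under $\PP_\pi$, the part of $H$ inside the boxes of the embedded set $X$
consists exactly of the regular points of $X$. Outside these boxes $H$
keeps its original distribution. By (\ref{eq:boxes}), the boxes of the $e$
items are disjoint and contain no common point. They contain no regular
point of $A$ either, because uncrowded point items are far from all hole
items. Hence all $e$ boxes meet $H$ with probability $O(p^e)$. This proves
(\ref{eq:ph}).

The same estimate holds for $E^{-1}$. The sum in the lemma is therefore
$$
 \lesssim\sum_{k=0}^{2t}n^{3t-k/2-2\delta(h+1)+4\delta k},
$$
and it remains to note that $4\delta<1/2$.
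\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Put $h=\lfloor t/4\rfloor$. With $\delta=1/14$ and $\kappa=69/28$ we have
\begin{align}
 \kappa t+4\delta t+(1-2\delta)h&\le83t/28,\label{eq:x1}\\
 3t-2\delta(h+1)&\le83t/28.\label{eq:x2}
\end{align}
Let $\rho=n^{-83t/28}(\ln n)^{-C'}$, where $C'$ is a large constant, and
take $K=\lfloor\rho/\mu\rfloor$ independent templates. Since
$\mu\le p^{n-w}=o(\rho)$, we have $\rho/2\le K\mu\le\rho$. Form the list of
all members of all these templates, treating members of different templates
as different entries. Every good permutation occurs in the list $K\mu$
times on average.

Discard an entry $(\pi,\lambda)$ if at least one of the following holds in
the original list:

1) its own template has another member $(\sigma,\lambda')$ with an edit
from $\pi$ to $\sigma$;

2) another template has a member $(\sigma,\lambda')$ with an edit from
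$\sigma$ to $\pi$ of depth at most $h$;

3) another template has a member $(\sigma,\lambda')$ with an edit from
$\sigma$ to $\pi$ such that both this edit and its reverse have depth
greater than $h$.

\noindent
The depth of an edit is always computed for the member from which it
starts.

No two surviving entries are related by an edit. For members of the same
template this follows from 1). For members of different templates, if the
edit has depth at most $h$ in one of the two directions, then its target is
discarded by 2), and otherwise both entries are discarded by 3). Since
there is an edit from every permutation to itself, the surviving entries
have distinct permutations. These permutations form a code that corrects
$t$ unstable deletions.

Fix a good $\pi$ and one of the templates, and consider the probability
that an entry $(\pi,\lambda)$ is discarded when $\lambda$ and this template
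are distributed according to $\PP_\pi$. The other templates are independent
of them. By Proposition~\ref{prop:inner}, rule 1) applies with probability
$o(1)$. By Lemma~\ref{lem:shallow} and (\ref{eq:x1}), rule 2) applies with
probability
$$
 \lesssim K\mu\,Q^Dn^{4\delta t+(1-2\delta)h}\lesssim\rho\,n^{83t/28}.
$$
For an edit $E$ from $\pi$ to a good $\sigma$, the expected number of
members $(\sigma,\lambda')$ of a given other template for which $E^{-1}$
has depth greater than $h$ equals $\mu P_h(E^{-1})$. By
Lemma~\ref{lem:deep} and (\ref{eq:x2}), rule 3) applies with probability at
most
$$
 K\mu\sum_EP_h(E)P_h(E^{-1})\lesssim\rho\,n^{83t/28}.
$$
The logarithmic factors hidden in these two estimates do not depend on
$C'$. So for $C'$ large enough, the three probabilities add up to at most
$1/2$.

Thus every good permutation gives on average at least $K\mu/2\ge\rho/4$
surviving entries. By Lemma~\ref{lem:good}, some choice of the templates
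yields a code of size $\Omega(\rho\,n!)$. Taking $C=C'+1$ completes the
proof. \hfill\IEEEQED

\vspace*{1mm}
We have made no serious attempt to optimize the constant $83/28$. One
source of loss is the shifts of Lemma~\ref{lem:rigid}(b), which force the
local codes to use about $5t/2$ checks instead of $2t$. The argument gives
no efficient encoder, and the exact exponent of $n!/M(n,t)$ for $t\ge2$
remains to be found.

\end{document}
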